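\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\qd}{qd}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\Large\bf Sharp Distance Estimates in Herrero's Approximation Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\fd(T)$, $\qd(T)$ and $\ex(T)$ be the distances from an operator $T$ to the operators which generate finite dimensional $C^*$-algebras, are quasidiagonal, and generate exact $C^*$-algebras, respectively. We prove that $\max\{\qd(T),\ex(T)\}\le\fd(T)\le\qd(T)+2\ex(T)$ and that these inequalities are optimal. The first is an equality whenever the extension defined by $T$ is invertible.
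\end{abstract}

\parskip2mm

\section{Introduction}

Let $H$ be a separable, infinite dimensional Hilbert space and let $\pi:B(H)\to\mathcal Q(H)$ be the quotient map onto the Calkin algebra. An operator is {\em block diagonal} if it is a direct sum of operators on finite dimensional spaces, and the norm limits of such operators are the {\em quasidiagonal} operators. Writing $C^*(X)$ for the unital $C^*$-algebra generated by $X$, we put
\begin{align*}
\qd(T)&=\inf\{\|T-X\|: X\text{ is block diagonal}\},\\
\ex(T)&=\inf\{\|T-X\|: C^*(X)\text{ is exact}\},\\
\fd(T)&=\inf\{\|T-X\|: \dim C^*(X)<\infty\}.
\end{align*}
The first number vanishes precisely when $T$ is quasidiagonal, and the second precisely when $C^*(T)$ is exact.

In this notation, Herrero's problem was whether $\qd(T)=0$ implies $\fd(T)=0$ (cf.\ [DHS]). Szarek [Sz] showed that it does not, and Voiculescu [Vo2] found that exactness of $C^*(T)$ is necessary. Dadarlat [Da] proved that exactness and quasidiagonality together are sufficient if $C^*(T)$ contains no nonzero compact operator, and Brown [Br] removed this last assumption. Thus $\fd(T)=0$ if and only if $\qd(T)=\ex(T)=0$.

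These results do not say whether an operator which is near a quasidiagonal operator, and also near an operator generating an exact algebra, must have $\fd(T)$ small. We show that it must, with a linear bound independent of $\|T\|$, and we find the best possible bound.

\begin{theorem}\label{main}
Every $T\in B(H)$ satisfies
\begin{equation}\label{ineq}
\max\{\qd(T),\ex(T)\}\ \le\ \fd(T)\ \le\ \qd(T)+2\ex(T).
\end{equation}
The triples $(\qd(T),\ex(T),\fd(T))$, $T\in B(H)$, are dense in
$$\{(\alpha,\beta,\gamma)\in[0,\infty)^3:\ \max\{\alpha,\beta\}\le\gamma\le\alpha+2\beta\}.$$
The constant $2$ cannot be lowered even for quasidiagonal $T$.
\end{theorem}

In particular the most natural guess, $\fd=\max\{\qd,\ex\}$, is false. It can fail only when $T$ defines a noninvertible extension. Call $T$ {\em semisplit} if the inclusion $\pi(C^*(T))\subset\mathcal Q(H)$ has a unital completely positive (u.c.p.) lifting to $B(H)$. This holds if $C^*(T)$ is exact. It also holds if $C^*(T)$ contains no nonzero compact operator, and so for every operator of the form $X\oplus X\oplus\cdots$. The upper bound in (\ref{ineq}) is a consequence of the following formula.

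\begin{theorem}\label{formula}
If $T$ is semisplit, then $\fd(T)=\max\{\qd(T),\ex(T)\}$.
\end{theorem}

Both (\ref{ineq}) and Theorem \ref{formula} will be proved for finite sets of operators as well. This gives an intrinsic distance formula for exact algebras, whether or not they are quasidiagonal.

\begin{corollary}\label{exact}
Let $\mathcal F$ be a finite subset of an exact $C^*$-subalgebra of $B(H)$. Then
$$\inf_C\ \max_{a\in\mathcal F}\ \dist(a,C)=\liminf_P\ \max_{a\in\mathcal F}\ \|Pa-aP\|,$$
where $C$ runs over the finite dimensional $C^*$-subalgebras of $B(H)$ and $P$ over the directed set of finite rank projections.
\end{corollary}

The right side is the modulus of quasidiagonality of [PPV]; see also [CDE]. The main theorems of [Da] and [Br] are the case in which it vanishes. As in those papers, the algebras $C$ are not nested, so we make no claim about AF embeddings (see [Sc] for the state of that problem).

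We do not use the theorems of Dadarlat and Brown, but we take from [Da] the way in which exactness is combined with an infinite direct sum argument. The latter argument goes back to Salinas (cf.\ [DHS], [Br]). The new step in Theorem \ref{formula} is to patch a block diagonal and an exact approximant on orthogonal subspaces, so that their errors do not add. The examples for Theorem \ref{main} are built from the matrices which Haagerup and Thorbj{\o}rnsen [HT] used to construct a noninvertible extension.

\section{Proof of the Distance Formula}

A {\em system} on a separable Hilbert space $H$ is a matrix $T\in M_n(B(H))$, and $C^*(T)\subset B(H)$ denotes the unital $C^*$-algebra generated by its entries. Operators between Hilbert spaces multiply systems entrywise. Direct sums and compressions are also formed entrywise, and $T^\infty=T\otimes 1_{\ell^2}$. A system is block diagonal if it commutes with an increasing sequence of finite rank projections tending strongly to $1$, and exact if $C^*(T)$ is exact. The definitions of $\qd$, $\ex$, $\fd$ and ``semisplit'' now make sense for systems, with approximants of the same size $n$. A finite set of operators is treated as a diagonal system.

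We will use two standard results.

\begin{itemize}
\item[(E)] A separable unital $C^*$-algebra $A\subset B(H)$ is exact if and only if its inclusion in $B(H)$ is a point-norm limit of maps $\psi\circ\phi$, where $\phi:A\to M_k$ and $\psi:M_k\to B(H)$ are u.c.p. In that case $A+\mathcal K(H)$ is exact and $\pi(A)\subset\mathcal Q(H)$ has a u.c.p.\ lifting. (See [BO, Ch.\ 3] for the first statement. The second follows from [Ki] and [EH], as explained in the proof of [Br, Thm.\ 1.2].)

\item[(V)] Let $A\subset B(H)$ be separable and unital, and let $\rho$ be a unital representation of $A$ on a separable space which vanishes on $A\cap\mathcal K(H)$. Then there are unitaries $U_k$ such that, for each $a\in A$, the operators $U_k(a\oplus\rho(a))U_k^*-a$ are compact and tend to $0$ in norm [Vo1].
\end{itemize}

By (E) and Arveson's extension theorem, a norm limit of exact systems is exact. A system $F$ with $\dim C^*(F)<\infty$ is both exact and block diagonal, which gives the lower bound in (\ref{ineq}). It is also clear that
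$$\fd(X^\infty)\le\fd(X),\qquad \fd(X\oplus Y)\le\max\{\fd(X),\fd(Y)\}.$$
Finally, $\qd$ and $\fd$ are unchanged by compact perturbations. Indeed, let $F$ commute with finite rank projections $P_k\uparrow 1$ and let $K$ be compact. Then $F+P_kKP_k\to F+K$. These systems are block diagonal, and they generate finite dimensional algebras if $F$ does.

The first lemma is well known (cf.\ [He, Ch.\ 6]; the last assertion is due to Halmos). We give the argument for systems.

\begin{lemma}\label{modulus}
We have $\qd(T)=\liminf_P\|[P,T]\|$. If $\qd(T)=0$, then $T$ is the sum of a block diagonal system and a compact system of arbitrarily small norm.
\end{lemma}

{\noindent\it Proof.} Since $\|[P,X]\|=\max\{\|P^\perp XP\|,\|PXP^\perp\|\}\le\|X\|$, the lower limit is a $1$-Lipschitz function of $T$. It vanishes on block diagonal systems: if $P_k\uparrow1$ and $P_0$ has finite rank, there are unitaries $U_k\to1$ in norm with $U_kP_kU_k^*\ge P_0$ for large $k$. Hence the lower limit is at most $\qd(T)$.

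Conversely, let $\delta$ exceed the lower limit. Choose finite rank projections $P_1\le P_1'\le P_2\le P_2'\le\cdots$ tending to $1$, with $\|[P_k,T]\|<\delta$, such that the entries of $T$ and $T^*$ map the range of each projection into the range of the next. Put $P_0'=0$. Then $C_k=P_k^\perp TP_k+P_kTP_k^\perp$ is supported on $P_k'-P_{k-1}'$. So $C=\sum_kC_k$ has norm at most $\delta$, and $T-C$ commutes with every $P_k$. If the lower limit is zero we can also arrange that $\|C_k\|\to0$, and then $C$ is compact. $\Box$

Say that $X$ and $Y$ {\em agree on} a projection $P$ if $XP=YP$ and $X^*P=Y^*P$. In that case, if $P$ commutes with one of them, it commutes with the other.

\begin{lemma}\label{patch}
Suppose that $\|T-R\|<\delta$ and $\|T-S\|<\delta$, and let $P$ be a finite rank projection. Then there is a finite rank perturbation $X$ of $S$ which agrees with $R$ on $P$ and satisfies $\|T-X\|<\delta$.
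\end{lemma}

{\noindent\it Proof.} Let $E\ge P$ be a finite rank projection whose range contains the images of $PH$ under the entries of $T-R$ and $(T-R)^*$. Take
$$X=T-E(T-R)E-E^\perp(T-S)E^\perp.\qquad\Box$$

For systems of the same size, on possibly different spaces, write $X\prec_\epsilon Y$ if there is an isometry $V$ with
$$\|YV-VX\|<\epsilon,\qquad\|Y^*V-VX^*\|<\epsilon.$$
Write $X\sim_\epsilon Y$ if $V$ can be taken unitary. Both relations are transitive, provided the errors are added.

\begin{lemma}\label{absorb}
If $X\prec_\epsilon Y$, then $Y\sim_\epsilon X\oplus X'$ for some system $X'$. If $X\prec_\epsilon Y^\infty$ and $Y$ acts on a finite dimensional space, then $\fd(X\oplus Y^\infty)<2\epsilon$.
\end{lemma}

{\noindent\it Proof.} Identify the space of $X$ with the range of $V$, and write $Y-(X\oplus X')$ as a $2\times2$ block matrix. Its first row and first column have norm less than $\epsilon$, and its remaining block can be prescribed by the choice of $X'$. By Parrott's theorem [Pa], that block can be chosen so that the norm of the matrix is the larger of the norms of this row and this column. This proves the first assertion. For the second, we have $Y^\infty\sim_\epsilon X\oplus X'$, and hence
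$$Y^\infty\cong(Y^\infty)^\infty\sim_\epsilon(X\oplus X')^\infty\cong X\oplus(X\oplus X')^\infty\sim_\epsilon X\oplus Y^\infty.\qquad\Box$$

\begin{lemma}\label{self}
Let $Z$ be an exact system on $L$ and let $\epsilon>0$. There is a finite rank projection $E$ on $L$ such that $Z\prec_\epsilon Y^\infty$ for every system $Y$ which acts on a subspace containing $EL$ and agrees with $Z$ on $E$.
\end{lemma}

{\noindent\it Proof.} Let $\mathcal G$ consist of the operators $z,z^*,z^*z,zz^*$, where $z$ is an entry of $Z$. By (E), choose u.c.p.\ maps $\phi:C^*(Z)\to M_k$ and $\psi:M_k\to B(L)$ with $\psi\circ\phi$ close to the identity on $\mathcal G$. Stinespring's theorem and (V), applied to $C^*(Z)\otimes1$, give an isometry $V_0:\mathbb C^k\to L\otimes\ell^2$ with $V_0^*(a\otimes1)V_0$ close to $\phi(a)$ for $a\in\mathcal G$. After a small perturbation, the range of $V_0$ lies in $EL\otimes\ell^2$ for a finite rank projection $E$.

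Write $\psi(y)=V_1^*(y\otimes1)V_1$ with an isometry $V_1:L\to\mathbb C^k\otimes\ell^2$. Then $V=(V_0\otimes1)V_1$ is an isometry into $EL\otimes\ell^2\otimes\ell^2$, and $\theta(a)=V^*(a\otimes1)V$ is as close to $a$ as we wish for $a\in\mathcal G$. Since
$$\|(a\otimes1)V-Va\|^2=\|\theta(a^*a)-\theta(a^*)a-a^*\theta(a)+a^*a\|,$$
we may arrange that $V$ implements $Z\prec_\epsilon Z\otimes1$. For $Y$ as in the statement, $(Y\otimes1)V=(Z\otimes1)V$, and the same holds for the adjoints. $\Box$

{\noindent\bf Proof of Theorem \ref{formula}.} Let $T$ be a semisplit system, let $\delta>\max\{\qd(T),\ex(T)\}$ and let $\epsilon>0$. Choose a block diagonal $R$ and an exact $S$, both at distance less than $\delta$ from $T$. Let $\sigma$ be a faithful unital representation of $\pi(C^*(T,S))$, of infinite multiplicity, on a separable space $\tilde H$. Put $\tilde T=\sigma\pi(T)$ and $\tilde S=\sigma\pi(S)$. Then $\|\tilde T-\tilde S\|<\delta$, and (V) gives
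\begin{equation}\label{wvn}
T\sim_\epsilon T\oplus\tilde T^\infty.
\end{equation}

Let $W_0^*\rho(\cdot)W_0$ be the Stinespring form of a u.c.p.\ lifting of $\pi(C^*(T))$. The lifting is multiplicative modulo the compacts, so $\rho\pi(a)W_0-W_0a$ is compact for $a\in C^*(T)$. By (V), the representations $\sigma\oplus\rho$ and $\sigma$ of $\pi(C^*(T))$ are unitarily equivalent modulo the compacts. Hence there is an isometry $W:H\to\tilde H$ for which $\tilde TW-WT$ and $\tilde T^*W-WT^*$ are compact. Choose a finite rank projection $P$ which commutes with $R$ and satisfies
\begin{equation}\label{far}
\|(\tilde TW-WT)P^\perp\|<\epsilon,\qquad\|(\tilde T^*W-WT^*)P^\perp\|<\epsilon.
\end{equation}
We now apply Lemma \ref{patch} three times.

First, take a finite rank perturbation $X_1$ of $S$ which agrees with $R$ on $P$ and has $\|T-X_1\|<\delta$. Then $X_1=Z_0\oplus Z$ on $PH\oplus P^\perp H$. The system $Z$ is exact, because $C^*(Z)\subset C^*(S)+\mathcal K(H)$. The map $\sigma\pi$ is a unital representation of $C^*(Z)$ which annihilates its compact operators and sends $Z$ to $\tilde S$. So (V) gives $\tilde S\prec_\epsilon Z$. Let $E\le P^\perp$ be the projection which Lemma \ref{self} provides for $Z$ and $\epsilon$.

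Second, take a finite rank perturbation $X_2$ of $R$ which agrees with $X_1$ on $P+E$ and has $\|T-X_2\|<\delta$. It commutes with $P$, and $\qd(X_2)=0$. By Lemma \ref{modulus} there is a finite rank projection $P'\ge P+E$ with $\|[P',X_2]\|<\epsilon$ whose range contains the images of $EH$ under the entries of $Z$ and $Z^*$. Put $Q=P'-P$ and let $Y$ be the compression of $X_2$ to $QH$. Then $Y$ agrees with $Z$ on $E$, so $Z\prec_\epsilon Y^\infty$ and $\tilde S\prec_{2\epsilon}Y^\infty$. By Lemma \ref{absorb},
\begin{equation}\label{small}
\fd(Z\oplus Y^\infty)<2\epsilon,\qquad\fd(\tilde S\oplus Y^\infty)<4\epsilon.
\end{equation}
Since $Q\le P^\perp$, it follows from (\ref{far}) that
$$\|\tilde TWQ-WYQ\|\le\|(\tilde TW-WT)Q\|+\|(T-X_2)Q\|+\|Q^\perp X_2Q\|<\delta+2\epsilon.$$
The same estimate holds for the adjoints, so $Y\prec_{\delta+2\epsilon}\tilde T$. By Lemma \ref{absorb}, some system at distance less than $\delta+2\epsilon$ from $\tilde T$ has a copy of $Y$ as a direct summand.

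Third, patch this last system with $\tilde S$, using the projection onto that summand. We get a finite rank perturbation $X_3$ of $\tilde S$ which has a copy of $Y$ as a direct summand and satisfies $\|\tilde T-X_3\|<\delta+2\epsilon$. Thus
$$\|T\oplus\tilde T^\infty-X_1\oplus X_3^\infty\|<\delta+2\epsilon.$$
As $X_3^\infty$ contains infinitely many copies of $Y$,
$$X_1\oplus X_3^\infty\cong Z_0\oplus(Z\oplus Y^\infty)\oplus(X_3\oplus Y^\infty)^\infty.$$
Here $Z_0$ acts on a finite dimensional space, and $X_3\oplus Y^\infty$ is a compact perturbation of $\tilde S\oplus Y^\infty$. So (\ref{small}) gives $\fd(X_1\oplus X_3^\infty)<4\epsilon$. With (\ref{wvn}) we conclude that $\fd(T)<\delta+7\epsilon$. $\Box$

{\noindent\bf Proof of Corollary \ref{exact} and of (\ref{ineq}).} An exact system $S$ is semisplit by (E), so $\fd(S)=\qd(S)$. The corollary follows by applying this and Lemma \ref{modulus} to the diagonal system formed from $\mathcal F$. (Replacing an approximant of a diagonal system by its diagonal does not increase the error.) For an arbitrary system $T$ and an exact $S$,
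$$\fd(T)\le\|T-S\|+\qd(S)\le2\|T-S\|+\qd(T).$$
Now take the infimum over $S$. $\Box$

\section{Proof of Sharpness}

We first construct systems for which the upper bound in (\ref{ineq}) is nearly attained, and then convert them into single operators. Let $\lambda_1,\dots,\lambda_d$ be the canonical generators of $C_r^*(\mathbb F_d)$, where $d\ge2$. We need the following results.

\begin{itemize}
\item[(a)] There are nonzero finite dimensional Hilbert spaces $E_k$ and unitaries $u_{k,1},\dots,u_{k,d}$ on $E_k$ such that $\lambda_i\mapsto(u_{k,i})_k$ defines a $*$-homomorphism $C_r^*(\mathbb F_d)\to\prod_kB(E_k)/\bigoplus_kB(E_k)$ [HT].
\item[(b)] For contractions $y_1,\dots,y_d$ one has $\|\sum_i\lambda_i\otimes y_i\|\le2\sqrt d$ [HP, Prop.\ 1.1].
\item[(c)] The cone $C_0((0,1])\otimes D$ over a separable $C^*$-algebra $D$ is quasidiagonal [Vo3]. Consequently its image under a faithful nondegenerate representation, on a separable space and containing no nonzero compact operator, is a quasidiagonal set of operators.
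\item[(d)] The Toeplitz algebra of a $C^*$-correspondence over a nuclear $C^*$-algebra, that is, the universal $C^*$-algebra for its representations, is nuclear [Ka, Thm.\ 7.2].
\end{itemize}

The example has two parts. One is a long row of operators commuting with a projection $p$. In any representation of the Calkin algebra, a finite dimensional subspace which nearly reduces this row lies mostly outside the range of $p$. The other part is an operator with range under $p$, which therefore moves most of such a subspace off itself.

\begin{lemma}\label{example}
Let $\alpha\ge0$, $\beta>0$ and $\epsilon>0$. There is a system $T$ with
$$\qd(T)\le\alpha,\qquad\ex(T)\le\beta,\qquad\fd(T)>\alpha+2\beta-\epsilon.$$
\end{lemma}

{\noindent\it Proof.} Put $\gamma=\alpha+2\beta$. Let $d$ and $m$ be large integers, to be fixed at the end.

{\em Step 1: the row.} Embed $E_k$ in a separable, infinite dimensional Hilbert space $L_k$, let $e_k$ be the projection onto $E_k$, and extend $u_{k,i}$ by zero. The isometry $\xi\mapsto d^{-1/2}(u_{k,i}^*\xi)_{i=1}^d$ from $E_k$ into $E_k^d$ extends to a unitary from $L_k$ onto $L_k^d$. Call its components $s_{k,i}^*$. This is the familiar dilation of a row contraction: the $s_{k,i}$ generate a copy of the Cuntz algebra $\mathcal O_d$, and
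$$e_ks_{k,i}=d^{-1/2}u_{k,i}.$$
The projection $f_k=\sum_is_{k,i}e_ks_{k,i}^*$ satisfies $e_kf_ke_k=e_k$, so $f_k\ge e_k$.

Let $t$ be multiplication by the variable on $\ell^2(\mathbb Q\cap(0,1])$, and let $q$ be the rank one projection onto its eigenspace for the eigenvalue $1$. Put
$$H_k=L_k^{\otimes m}\otimes\ell^2(\mathbb Q\cap(0,1]),\qquad p_k=e_k^{\otimes m}\otimes q,$$
and let $H=\bigoplus_kH_k$ and $p=\bigoplus_kp_k$. Each $p_k$ has finite rank. With a superscript $(j)$ denoting action on the $j$th tensor factor, define
$$a_{j,i}=\bigoplus_ks_{k,i}^{(j)}\otimes t,\qquad v_{j,i}=\bigoplus_k\big(u_{k,i}^{(j)}\otimes1\big)p_k\qquad(1\le j\le m,\ 1\le i\le d).$$
The $v_{j,i}$ are unitaries on $pH$, and $pa_{j,i}=d^{-1/2}v_{j,i}$.

The $a_{j,i}$ lie in the image $\mathcal A$ of the unitized cone over $\mathcal O_d^{\otimes m}$, which is a separable nuclear algebra reduced by each $H_k$. As $\mathcal O_d^{\otimes m}$ is simple, unital and infinite dimensional, the representation of the cone on $H_k$ is faithful and its image contains no nonzero compact operator. By (c), the restriction of $\mathcal A$ to $H_k$ is a quasidiagonal set.

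Let $A:H^{md}\to H$ be the row with entries $a_{j,i}$. Then $\|A\|\le\sqrt m$ and $pAp^\perp=0$. On $H_k$ we have
$$ApA^*=mp_k+\sum_{j=1}^me_k^{\otimes(j-1)}\otimes(f_k-e_k)\otimes e_k^{\otimes(m-j)}\otimes q.$$
The terms of the sum are mutually orthogonal projections, all orthogonal to $p_k$. Hence $\|p^\perp Ap\|\le1$, and the row $A_0=pAp+p^\perp Ap^\perp$ satisfies
\begin{equation}\label{row}
\|A-A_0\|\le1,\qquad\|A_0\|\le\sqrt m,\qquad A_0p=d^{-1/2}(v_{j,i})_{j,i}.
\end{equation}

{\em Step 2: the system.} If $P\ge p_k$ is a finite rank projection on $H_k$, then $[P-p_k,p_k^\perp Ap_k^\perp]=p_k^\perp[P,A]p_k^\perp$. So by Lemma \ref{modulus} the restriction of $A_0$ to $H_k\ominus p_kH_k$ is block diagonal up to a compact perturbation of norm less than $1/k$. Consequently there are a compact row $K$ and a decomposition $p^\perp H=\bigoplus_lN_l$ into finite dimensional spaces such that every $N_l$ and every $p_kH$ reduces the entries of $A_0+K$.

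Pick unit vectors $\xi_k\in p_kH$, and an infinite set $J$ of indices along which their vector states converge pointwise on $\mathcal A$ to a state $\omega$. Form an orthonormal basis of $H$ from a basis of $pH$ and bases of the $N_l$. Let $w$ be an isometry which maps this basis bijectively onto $\{\xi_k:k\in J\}$, and put
$$x=w(\gamma p^\perp+\alpha p).$$
For a row $Y$ of length $md$ and an operator $y$, let $(Y;y)$ denote the system of size $md+1$ whose first row is $(Y,0)$, whose last diagonal entry is $y$, and whose other entries vanish. Its norm is $\max\{\|Y\|,\|y\|\}$. Our system is
$$T=(\beta A_0;x).$$

{\em Step 3: $\qd(T)\le\alpha$.} The sets $I_l=\{k:\xi_k\in wN_l\}$ are finite and disjoint. The spaces $N_l\oplus\bigoplus_{k\in I_l}p_kH$, together with the remaining spaces $p_kH$, decompose $H$ into finite dimensional subspaces. All of them reduce $wp^\perp$ and the entries of $A_0+K$. Therefore $(\beta A_0;\gamma wp^\perp)$ is quasidiagonal, and its distance from $T$ is $\alpha$.

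{\em Step 4: $\ex(T)\le\beta$.} For $a\in\mathcal A$, the operator $w^*aw$ is diagonal in the chosen basis, with entries $\langle a\xi_k,\xi_k\rangle$, $k\in J$. Thus $\pi(w^*aw)=\omega(a)1$. It follows that $\pi|_{\mathcal A}$ and the map $\hat a\otimes b\mapsto\pi(awb)$ form a representation of the correspondence $L^2(\mathcal A,\omega)\otimes\mathcal A$ over $\mathcal A$, whose inner product is
$$\langle\hat a\otimes b,\hat c\otimes b'\rangle=\omega(a^*c)\,b^*b'.$$
Nuclearity passes to quotients and extensions, so (d) shows that $C^*(\mathcal A,w)+\mathcal K(H)$ is nuclear. Hence $S=(\beta A;(\alpha+\beta)w)$ is exact. Since $x-(\alpha+\beta)w=\beta w(p^\perp-p)$, (\ref{row}) gives $\|T-S\|\le\beta$.

{\em Step 5: the lower bound.} Let $F$ be a system with $\dim C^*(F)<\infty$. In bounding $\|T-F\|$ from below we may assume that $\|T-F\|\le\gamma$. Apply to all our operators the composition of $\pi$ with a nonzero unital representation of $\mathcal Q(H)$, and keep the same letters for the images. This does not increase norms, and separability plays no role in this step. Some projection $Q$ of finite rank $r\ge1$ commutes with $F$, and hence
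\begin{equation}\label{leak}
\|QA_0Q^\perp\|\le\gamma/\beta,\qquad\|Q^\perp xQ\|\le\|T-F\|.
\end{equation}
We use the Hilbert--Schmidt inner product $\langle X,Y\rangle=r^{-1}\mathrm{Tr}(XY^*)$ and its norm $\|\cdot\|_2$. Then $\|Q\|_2=1$, and $\|X\|_2\le\|X\|$ whenever $X$ has rank at most $r$.

Fix $j$ and let $y_i$ be the compression of $v_{j,i}$ to the range of $Q$. As the compact operators have been annihilated, (a) shows that $\lambda_i\mapsto v_{j,i}$ defines a $*$-homomorphism on $C_r^*(\mathbb F_d)$, sending $1$ to $p$. On Hilbert--Schmidt operators, the map $X\mapsto\sum_iv_{j,i}Xy_i^*$ has norm $\|\sum_iv_{j,i}\otimes\bar y_i\|$. So by (b),
$$\sum_i\|y_i\|_2^2=\Big\langle\sum_iv_{j,i}Qy_i^*,Q\Big\rangle\le\Big\|\sum_i\lambda_i\otimes\bar y_i\Big\|\le2\sqrt d.$$
Summing over $j$ and using (\ref{row}), we get $\|QA_0pQ\|_2^2\le2m/\sqrt d$.

Put $\eta=\|Qp\|_2$. Since $A_0pA_0^*=mp$, (\ref{row}) and (\ref{leak}) give
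\begin{align*}
m\eta^2=\langle QA_0,QA_0p\rangle&=\langle QA_0Q,QA_0pQ\rangle+\langle QA_0Q^\perp,QA_0p\rangle\\
&\le\sqrt m\,\big(2m/\sqrt d\big)^{1/2}+(\gamma/\beta)\sqrt m.
\end{align*}
Thus $\eta\le\eta_0$, where $\eta_0^2=\sqrt2\,d^{-1/4}+\gamma/(\beta\sqrt m)$. On the other hand, $x^*x\ge\gamma^2p^\perp$, $x=px$ and $\|x\|\le\gamma$. Therefore
$$\|T-F\|\ge\|Q^\perp xQ\|_2\ge\|xQ\|_2-\|QpxQ\|_2\ge\gamma(1-\eta)-\gamma\eta.$$
We have shown that $\fd(T)\ge\gamma(1-2\eta_0)$. It remains to choose $d$ and $m$ so that $2\gamma\eta_0<\epsilon$. $\Box$

\begin{lemma}\label{single}
The following hold for each $\mu\in\{\qd,\ex,\fd\}$, with limits taken as $N\to\infty$.
\begin{itemize}
\item[\rm(i)] For every system $T$ there are single operators $T_N$, not depending on $\mu$, with $\mu(T_N)\le\mu(T)$ and $\mu(T_N)\to\mu(T)$.
\item[\rm(ii)] For single operators $T$ and $T'$ we have $\mu(T\oplus(T'+N1))\to\max\{\mu(T),\mu(T')\}$.
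\end{itemize}
\end{lemma}

{\noindent\it Proof.} Say that a separable unital $C^*$-algebra $C\subset B(H)$ has type $\mu$ if it is a quasidiagonal set, exact, or finite dimensional, according to the choice of $\mu$. Then $\mu(T)$ is the distance from $T$ to the systems which generate algebras of type $\mu$. Each type passes to unital subalgebras, unitary conjugates, finite direct sums and matrix algebras. It also passes to the corner $eCe\subset B(eH)$ for a projection $e\in C$. For quasidiagonality, this is seen by applying functional calculus to $eP_ke$, where the finite rank projections $P_k\uparrow1$ asymptotically commute with $C$.

(i) Let $T$ have size $n$. Consider the following scalar matrices, written in $n\times n$ blocks, where $\Omega$ has all entries equal to $1$:
$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad D=\begin{pmatrix}0&0\\0&\mathrm{diag}(1,\dots,n)\end{pmatrix},\qquad G=\begin{pmatrix}0&1\\1&\Omega\end{pmatrix}.$$
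The matrices $D$ and $G$ generate $M_{2n}(\mathbb C)$. Regard
$$T_N=N^2D+iNG+\begin{pmatrix}T&0\\0&0\end{pmatrix}$$
as a single operator on $H^{2n}$. Replacing $T$ by its approximants shows that $\mu(T_N)\le\mu(T)$.

Suppose that, along a sequence $N\to\infty$, we have operators $F_N$ with $C^*(F_N)$ of type $\mu$ and $\|F_N-T_N\|\le c$. We must show that $\mu(T)\le c$. Note that
$$N^{-2}\,\mathrm{Re}\,F_N=D+O(N^{-2}),\qquad N^{-1}\,\mathrm{Im}\,F_N=G+O(N^{-1}).$$
For large $N$, the spectral projection $e_N$ of the first operator for $(-\infty,1/2)$ lies in $C^*(F_N)$, and $\|e_N-e\|=O(N^{-2})$. Since $De=0$ and $eGe=0$, we have $e_NDe_N=O(N^{-4})$ and $e_NGe_N=O(N^{-2})$. Hence
$$\left\|e_NF_Ne_N-\begin{pmatrix}T&0\\0&0\end{pmatrix}\right\|\le c+o(1).$$
Moreover, the distance from each scalar matrix to $C^*(F_N)$ tends to $0$. By the perturbation lemma for matrix units [Dv, Lemma III.3.2], there are unitaries $U_N\to1$ in norm such that $U_NC^*(F_N)U_N^*$ contains $M_{2n}(\mathbb C)$ for large $N$. This algebra then equals $M_{2n}(C_N)$, with $C_N\subset B(H)$ of type $\mu$. The upper left $n\times n$ block of $U_Ne_NF_Ne_NU_N^*$ has entries in $C_N$ and lies within $c+o(1)$ of $T$, as required.

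(ii) Put $T_N=T\oplus(T'+N1)$ and $e=1\oplus0$. Clearly $\mu(T_N)\le\max\{\mu(T),\mu(T')\}$. For $F_N$ and $c$ as above, $N^{-1}\,\mathrm{Re}\,F_N=e^\perp+O(N^{-1})$. So $C^*(F_N)$ contains a projection $e_N=e+O(N^{-1})$. Since $Ne_Ne^\perp e_N\to0$, we have $e_NT_Ne_N\to T\oplus0$. Conjugating $e_N$ to $e$ by unitaries tending to $1$ gives $\mu(T)\le c$. The same argument with $F_N-N1$ and $1-e_N$ gives $\mu(T')\le c$. $\Box$

{\noindent\bf Proof of Theorem \ref{main}.} The inequalities (\ref{ineq}) were proved in Section 2. By Lemma \ref{single}(i), the system in Lemma \ref{example} may be replaced by a single operator. Taking $\alpha=0$, $\beta=1$ and $\epsilon<2$, we get a quasidiagonal operator $T_0$ with $\ex(T_0)\le1$ and $\fd(T_0)>2-\epsilon$. This proves the last assertion of the theorem.

By (\ref{ineq}), $C^*(T_0)$ is not exact. Thus $T_0^\infty$ is quasidiagonal and semisplit, and $\ex(T_0^\infty)>0$. By Theorem \ref{formula}, its scalar multiples realize all the triples $(0,\beta,\beta)$.

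Now let $\max\{\alpha,\beta\}\le\gamma\le\alpha+2\beta$. To prove density we may assume that $\gamma>\alpha$. Put $\beta_0=(\gamma-\alpha)/2$, so that $0<\beta_0\le\beta$. There is an operator $T$ with $\qd(T)\le\alpha$, $\ex(T)\le\beta_0$ and $\fd(T)>\gamma-\epsilon$. By (\ref{ineq}), its triple is within $\epsilon$ of $(\alpha,\beta_0,\gamma)$ in each coordinate. Apply Lemma \ref{single}(ii) to $T$ and an operator $T'$ with triple $(0,\beta,\beta)$. For large $N$, the triple of $T\oplus(T'+N1)$ is within $2\epsilon$ of $(\alpha,\beta,\gamma)$. $\Box$

Theorem \ref{main} shows that $\fd$ is not a function of $\qd$ and $\ex$ on all of $B(H)$. We do not have an exact formula, involving a further invariant, for operators which are not semisplit. For invertible extensions of exact algebras, the formula passes to the Calkin algebra. This gives a quantitative form of one implication in [Br, Cor.\ 2.2], with no assumption of quasidiagonality.

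\begin{corollary}
Let $A\subset\mathcal Q(H)$ be a separable, unital, exact $C^*$-subalgebra whose inclusion has a u.c.p.\ lifting. If $T_1,\dots,T_k\in\pi^{-1}(A)$, then
$$\inf_C\ \max_i\ \dist(\pi(T_i),C)=\liminf_P\ \max_i\ \|PT_i-T_iP\|,$$
where $C$ runs over the finite dimensional $C^*$-subalgebras of $\mathcal Q(H)$.
\end{corollary}

{\noindent\bf Proof.} The algebra $\pi^{-1}(A)$ is a semisplit extension of exact algebras, so it is exact [Ki, Prop.\ 7.1]. Each $\pi^{-1}(C)$ is an AF algebra containing the compacts. Hence the left side equals the corresponding infimum in $B(H)$, and Corollary \ref{exact} applies. $\Box$

\begin{example}
{\em Let $S_1,\dots,S_k$ be weighted shifts with respect to one orthonormal basis. They generate an exact $C^*$-algebra, by an observation of Dadarlat recorded in [Br, Example 2.3]. So, for arbitrary bounded weights, the infimum of $\max_i\|S_i-F_i\|$ over all tuples $(F_i)$ generating a finite dimensional $C^*$-algebra equals $\liminf_P\max_i\|PS_i-S_iP\|$. The same holds for finite subsets of $C_r^*(\Gamma)\subset B(\ell^2\Gamma)$, where $\Gamma$ is a countably infinite exact group. For such groups, the moduli of quasidiagonality estimated in [CDE] are therefore distances to finite dimensional $C^*$-algebras.}
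\end{example}

\end{document}
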